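\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dem}{\noindent{\bf Proof}\par\nopagebreak}
\newcommand{\fin}{\hfill$\Box$}
\newcommand{\fine}{\tag*{\mbox{$\Box$}}}

\title{On the autocorrelation of the ``fractional part'' function\\
near a rational number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short real-variable proof of the main result
(Proposition 98) of
\begin{center}
{\it Sur l'autocorr\'elation multiplicative de la fonction ``partie
fractionnaire''}
\end{center}
by B\'aez-Duarte, Balazard, Landreau and Saias\footnote{{\sc
L. B\'aez-Duarte, M. Balazard, B. Landreau and E. Saias},
arXiv:math/0306251, cited below as BBLS. It is the detailed companion of
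their article in Ramanujan J. {\bf 9} (2005), 215--240. I know of no other
earlier proof of the expansion with its uniform cubic remainder. Related
work is credited at the steps concerned.}, namely the expansion of
$$
A(\lambda):=\int_0^{+\infty}\{x\}\{\lambda x\}\frac{dx}{x^2}
$$
at $\lambda=p/q+t$, with the uniform remainder $O(q^4|t|^3/p)$. It is
Proposition \ref{main} below, where it holds on a larger range and with an
explicit constant.

The original proof uses the functional equation of the Estermann function,
Mellin inversion, the Phragm\'en--Lindel\"of principle and a reciprocity
law. Here we count the lattice points between two lines through the origin,
of slopes $p/q$ and $\lambda$, in rows parallel to the first line. Replacing
the $k$-th row by an integral and an end term costs $O(q^4|t|^3/pk^2)$, and
these errors are added in absolute value. The only results assumed, beyond
the rules of calculus, are Stirling's formula, the partial fraction
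expansion of the cotangent, and $\sum k^{-2}<2$.

\tableofcontents

\section{Two facts about the fractional part}

We write $\{x\}=x-\lfloor x\rfloor$ and $H_M=\sum_{1\le n\le M}1/n$. The
symbol $[\mathcal P]$ is $1$ if $\mathcal P$ is true and $0$ otherwise. With
$\gamma=\lim\,(H_M-\log M)$, we put
$$
c:=\log 2\pi-\gamma .
$$

\subsection{A form of Stirling's formula}

For $X>0$, let
$$
L(X):=\int_0^X\{x\}\frac{dx}{x}=X-\int_0^X\lfloor x\rfloor\frac{dx}{x}.
$$

\begin{prop}\label{stirling}
For $y>0$, as the positive integer $M$ tends to infinity,
$$
2L(My)-H_M\longrightarrow c+\log y .
$$
The left side is $O(1+|\log y|)$, uniformly in $M$ and $y$.
\end{prop}
\dem

We have $L(M)=M-\sum_{k\le M}\log(M/k)=\log(M!\,e^M/M^M)$, and $L$ varies by
at most $1/M$ on $[M,M+1]$. Stirling's formula therefore gives
$2L(X)=\log(2\pi X)+o(1)$ as $X\to+\infty$, whence the limit. It also gives
$2L(X)=\max(0,\log X)+O(1)$ for all $X>0$, whence the bound.\fin

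\subsection{Summation over an arithmetic progression}

We use the Euler--Maclaurin formula in the following form.

\begin{prop}\label{euler}
Let $a$, $p$, $N$ be positive integers with $a\le p$ and $p\mid N$. Let $g$
be continuous on $[0,+\infty)$, zero on $[0,x_0]$ and of class
$\mathcal C^2$ on $[x_0,+\infty)$, with $g''$ integrable and $g'$ tending to
$0$ at infinity. Then
$$
\sum_{\substack{1\le n\le N\\ n\equiv a \bmod p}}g(n)
=\frac1p\int_0^Ng(x)\,dx+\Bigl(\frac ap-\frac12\Bigr)g(N)+E,
\qquad |E|\le\frac p8\int_{x_0}^{+\infty}|g''(x)|\,dx .
$$
\end{prop}
\dem

We may suppose $N>x_0$. The function $\rho(x):=\{(x-a)/p\}-1/2$ has slope
$1/p$ and drops by $1$ at each integer $n\equiv a \bmod p$. Hence the sum
minus $p^{-1}\int_0^Ng$ equals
$$
-\int_{(0,N]}g\,d\rho=-\rho(N)g(N)+\int_{x_0}^N\rho(x)g'(x)\,dx ,
$$
and $-\rho(N)=a/p-1/2$. Writing $g'(x)=-\int_x^{+\infty}g''(y)\,dy$ in the
last integral, we get
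$$
E=-\int_{x_0}^{+\infty}g''(y)\int_{x_0}^{\min(y,N)}\rho(x)\,dx\,dy .
$$
The inner integral is at most $p/8$ in absolute value, because the primitive
$p\rho^2/2$ of $\rho$ takes its values in $[0,p/8]$.\fin

\section{The sums $S_N$}\label{sums}

The {\bf first Bernoulli function} is $B_1(x):=\{x\}-1/2$ for
$x\notin\mathbb Z$, and $B_1(x):=0$ for $x\in\mathbb Z$. It is odd and has
period $1$. For $u>0$, we consider the finite sums
$$
S_N(u):=\sum_{n=1}^N\frac{B_1(n/u)}{n}.
$$
From now on, $p$ and $q$ are coprime positive integers and $r:=p/q$.

\subsection{Vasyunin sums}

The {\bf Vasyunin sum}\footnote{{\sc V. I. Vasyunin}, St. Petersburg Math.
J. {\bf 7} (1996), 405--419. Proposition \ref{cot} is Proposition 48 of
BBLS. The proof given here is the classical one; compare Proposition 3 of
{\sc J. Lewis and D. Zagier}, {\it Cotangent sums, quantum modular forms, and
the generalized Riemann hypothesis}, arXiv:1903.09470.} is
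$$
V(q,p):=\sum_{j=1}^{p-1}\Bigl\{\frac{jq}p\Bigr\}\cot\frac{j\pi}p
=\sum_{j=1}^{p-1}B_1\Bigl(\frac{jq}p\Bigr)\cot\frac{j\pi}p .
$$
The two expressions agree since the cotangents add up to $0$.

\begin{prop}\label{cot}
As $N$ tends to infinity, $S_N(r)$ tends to $\frac{\pi}{2p}V(q,p)$.
\end{prop}
\dem

Since $B_1(nq/p)$ is odd in $n$, has period $p$ and vanishes when $p\mid n$,
$$
S_N(r)=\frac12\sum_{j=1}^{p-1}B_1\Bigl(\frac{jq}p\Bigr)
\sum_{\substack{|n|\le N\\ n\equiv j\bmod p}}\frac1n .
$$
The inner sum tends to $\frac\pi p\cot\frac{j\pi}p$, by the formula
$\pi\cot\pi z=\lim_{M}\sum_{|m|\le M}(z+m)^{-1}$, valid for
$z\notin\mathbb Z$.\fin

\subsection{The functions $g_k$}

Fix $t\ne0$ with $t\ge-r/2$. Let $\eps=\pm1$ be the sign of $t$, let
$\lambda:=r+t$, and let $I$ be the open interval with endpoints $r$ and
$\lambda$, so that $\int_r^\lambda=\eps\int_I$. As $u$ moves from $r$ to
$\lambda$, the quantity
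$$
w=w(u):=\eps\Bigl(q-\frac pu\Bigr)=\frac{q\,|u-r|}{u}
$$
increases from $0$ to $W:=q|t|/\lambda$. For each integer $k\ge1$, put
$$
x_k:=\frac kW,\qquad
g_k(x):=\frac1x\int_I\,[k<xw]\,du\quad(x>0),\qquad g_k(0):=0 .
$$

\begin{prop}\label{gk}
The function $g_k$ satisfies the hypotheses of Proposition \ref{euler} with
$x_0=x_k$, and
$$
\int_{x_k}^{+\infty}|g_k''(x)|\,dx\le\frac{10\,q^4|t|^3}{p^2k^2}.
$$
\end{prop}
\dem

Clearly $g_k$ vanishes on $[0,x_k]$. For $x\ge x_k$ we have
$qx-\eps k\ge qx_k-\eps k=px_k/\lambda>0$, and $w$ takes the value $k/x$ at
the point $u=px/(qx-\eps k)$, whose distance from $r$ is $rk/(qx-\eps k)$.
Thus
$$
g_k(x)=\frac{|t|}{x}-h(x)\quad(x\ge x_k),\qquad\text{where}\quad
h(x):=\frac{rk}{x(qx-\eps k)} .
$$
Both $|t|/x$ and $h(x)$ are convex on $[x_k,+\infty)$, their derivatives
tend to $0$, and they are equal at $x_k$. Logarithmic differentiation gives
$-h'(x_k)=|t|x_k^{-2}(1+\lambda/r)$. Therefore
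$$
\int_{x_k}^{+\infty}|g_k''(x)|\,dx\le\frac{|t|}{x_k^2}-h'(x_k)
=\frac{|t|}{x_k^2}\Bigl(2+\frac\lambda r\Bigr)
=\frac{q^4|t|^3}{p^2k^2}\Bigl(\frac{2r^2}{\lambda^2}+\frac r\lambda\Bigr),
$$
and $r/\lambda\le2$.\fin

\subsection{The integral of $S_N$ near a rational number}

We come to the lattice point count\footnote{The closest method known to me
is that of {\sc Lewis and Zagier}, loc. cit., \S4. For the analogue of $A$
attached to the odd character modulo $4$, they identify the derivative with
a sum over the lattice points of a sector, and use a twisted
Euler--Maclaurin formula to obtain expansions at rational points. Cutting a
lattice into rows of rational slope is an old device in the divisor and
circle problems.}.

\begin{prop}\label{count}
With $p$, $q$, $t$ fixed, and $N$ tending to infinity through multiples of
$p$,
$$
\int_r^\lambda\bigl(S_N(r)-S_N(u)\bigr)du
=\frac1{2p}\int_I\bigl(c+\log(pw)-w\bigr)du+R_N+o(1),
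\qquad |R_N|\le\frac{3q^4|t|^3}{p}.
$$
\end{prop}
\dem

Let $u\in I$ be irrational and let $n\ge1$. The segment with endpoints $n/r$
and $n/u$ has length $nw/p$. The endpoint $n/u$ is not an integer, and $n/r$
is one exactly when $p\mid n$. An integer $m$ is interior to the segment if
and only if
$$
k:=\eps(nq-mp)\quad\text{satisfies}\quad 0<k<nw .
$$
A given integer $k$ has this form if and only if $n\equiv a_k\bmod p$, where
$a_k\in\{1,\dots,p\}$ is defined by $\eps qa_k\equiv k\bmod p$.

When the segment is traversed from left to right, $B_1$ increases with slope
$1$, drops by $1$ at each interior integer, and drops by $1/2$ at an integer
endpoint. So
$$
\eps\bigl(B_1(n/r)-B_1(n/u)\bigr)
=\frac{nw}p-\frac{[p\mid n]}2-\sum_{k\ge1}[n\equiv a_k\bmod p]\,[k<nw].
$$
Divide by $n$, sum over $n\le N$ and integrate over $I$:
\begin{equation}\label{rows}
\int_r^\lambda\bigl(S_N(r)-S_N(u)\bigr)du
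=\int_I\Bigl(\frac{Nw}p-\frac{H_{N/p}}{2p}\Bigr)du
-\sum_{k\ge1}\ \sum_{\substack{1\le n\le N\\ n\equiv a_k\bmod p}}g_k(n).
\end{equation}
Only the indices $k<NW$ contribute. We apply Proposition \ref{euler} to each
inner sum, and add up each of the three resulting terms over $k$.
\smallskip

$\bullet$ By the definition of $g_k$, the integrals give
$$
\frac1p\sum_{k\ge1}\int_0^Ng_k(x)\,dx
=\frac1p\int_I\int_0^N\lfloor xw\rfloor\frac{dx}x\,du
=\frac1p\int_I\bigl(Nw-L(Nw)\bigr)du .
$$

$\bullet$ When $k$ runs through $p$ consecutive integers, $a_k$ runs through
$1,\dots,p$ in some order, so that $a_k/p-1/2$ has mean value $1/(2p)$. The
end terms therefore give
$$
\sum_{k\ge1}\Bigl(\frac{a_k}p-\frac12\Bigr)g_k(N)
=\frac1N\int_I\ \sum_{1\le k<Nw}\Bigl(\frac{a_k}p-\frac12\Bigr)du
=\frac1{2p}\int_Iw\,du+O\Bigl(\frac{p|t|}N\Bigr).
$$

$\bullet$ Call the sum of the errors $-R_N$. By Proposition \ref{gk},
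$$
|R_N|\le\frac p8\sum_{k\ge1}\frac{10\,q^4|t|^3}{p^2k^2}
\le\frac{3q^4|t|^3}{p}.
$$

The terms $Nw/p$ cancel, and the right side of \eqref{rows} becomes
$$
\frac1{2p}\int_I\bigl(2L(Nw)-H_{N/p}-w\bigr)du+R_N+o(1).
$$
We conclude by Proposition \ref{stirling}, with $M=N/p$ and $y=pw$.
Dominated convergence applies because $\log w$ is integrable on $I$.\fin

\section{The autocorrelation function $A$}

\subsection{Relation between $A$ and $S_N$}

The next identity is a variant of a known one\footnote{Compare Proposition
90 of BBLS, proved there by Mellin transforms. That proposition was reproved
by residues by {\sc W. Ehm}, {\it On certain Gram matrices and their
associated series}, arXiv:2405.06349, and by elementary means by {\sc
M. Balazard and B. Martin}, {\it Sur l'autocorr\'elation multiplicative de la
fonction ``partie fractionnaire'' et une fonction d\'efinie par J. R.
Wilton}, arXiv:1305.4395. Balazard and Martin also relate $A$ to the
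primitive of Wilton's function, which they expand at $p/q$ by continued
fractions, with remainder $O\bigl(qt^2\log(1/q^2|t|)\bigr)$ for
$q^2|t|<2/3$.}.

\begin{prop}\label{deriv}
For $\lambda>0$,
$$
A(\lambda)-A(r)=\lim_{N\to+\infty}\int_r^\lambda
\Bigl(\frac{c-\log u}2-S_N(u)\Bigr)du .
$$
\end{prop}
\dem

For $0<x<N/u$ we have $\{ux\}=ux-\sum_{n=1}^N[x\ge n/u]$. Hence
$$
A_N(u):=\int_0^{N/u}\{x\}\{ux\}\frac{dx}{x^2}
=uL(N/u)-\sum_{n=1}^N\int_{n/u}^{N/u}\{x\}\frac{dx}{x^2}.
$$
This function of $u>0$ is continuous and piecewise $\mathcal C^1$. When none
of the numbers $n/u$, $1\le n\le N$, is an integer,
$$
A_N'(u)=L(N/u)-\{N/u\}-\sum_{n=1}^N\Bigl(\frac{\{n/u\}}n-\frac{\{N/u\}}N\Bigr)
=L(N/u)-\frac{H_N}2-S_N(u).
$$
Integrate from $r$ to $\lambda$ and let $N$ tend to infinity. Then $A_N$
tends to $A$ pointwise, and $L(N/u)-H_N/2$ tends boundedly to
$(c-\log u)/2$, by Proposition \ref{stirling}.\fin

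\subsection{Expansion of $A$ at a rational point}

\begin{prop}\label{main}
Let $p$ and $q$ be coprime positive integers. For every $t\ne0$ such that
$t\ge-p/(2q)$, and in particular for $0<|t|\le1/(2q)$,
$$
\left|A\Bigl(\frac pq+t\Bigr)-A\Bigl(\frac pq\Bigr)
-\frac{|t|\log|t|}{2p}-D^\pm(p,q)\,t+\frac{q(p+q\pm1)}{4p^2}\,t^2\right|
\le\frac{5q^4|t|^3}{p},
$$
where $\pm$ denotes the sign of $t$ and
$$
D^\pm(p,q):=-\frac12\log\frac pq+\frac{\log2\pi-\gamma}2\pm\frac{\log q}p
\pm\frac{\log2\pi-\gamma-1}{2p}-\frac\pi{2p}V(q,p).
$$
\end{prop}
\dem

We keep the notation of \S\ref{sums}. In Proposition \ref{deriv}, write
$-S_N(u)=-S_N(r)+\bigl(S_N(r)-S_N(u)\bigr)$. Propositions \ref{cot} and
\ref{count} give
$$
A(\lambda)-A(r)=\int_r^\lambda\Bigl(\frac{c-\log u}2-\frac\pi{2p}V(q,p)
+\frac\eps{2p}\bigl(c+\log(pw)-w\bigr)\Bigr)du+R,
$$
with $|R|\le3q^4|t|^3/p$. Since $pw=pq|u-r|/u$ and $\eps w=q-p/u$, the
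integrand is $\frac\eps{2p}\bigl(1+\log|u-r|\bigr)+P(u)$, where
$$
P(u):=\frac{c-\log u}2-\frac\pi{2p}V(q,p)
+\frac\eps{2p}\Bigl(c-1+\log\frac{pq}u\Bigr)+\frac1{2u}-\frac1{2r}.
$$
The integral of the first part is $|t|\log|t|/(2p)$. As for $P$, we have
$$
P(r)=D^\pm(p,q),\qquad
P'(r)=-\frac{p+\eps}{2pr}-\frac1{2r^2}=-\frac{q(p+q+\eps)}{2p^2},
$$
and, for $u\ge r/2$,
$$
0\le P''(u)=\frac{p+\eps}{2pu^2}+\frac1{u^3}
\le\frac{4q^2}{p^2}+\frac{8q^3}{p^3}\le\frac{12q^4}p .
$$
By Taylor's formula, $\int_r^{r+t}P(u)\,du$ differs from
$P(r)t+P'(r)t^2/2$ by at most $2q^4|t|^3/p$. Adding the bound for $R$ gives
the result.\fin

\medskip

As $t$ tends to $0$, the negative term $|t|\log|t|/(2p)$ dominates all the
others. Thus $A$ has a strict local maximum, and no derivative, at every
positive rational number.

\end{document}
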